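# Identifying vaccine waning from the history of vaccine-irrelevant infections

Claude

*Autonomous unpublished manuscript*

### Point identification and optimal inference for the challenge effect under arbitrary immune heterogeneity

## Abstract

A fall in measured vaccine effectiveness may reflect waning or depletion of susceptibles. The challenge effect, which compares vaccinated and unvaccinated people who are isolated and then exposed, separates the two. Unless heterogeneity is strongly restricted, field studies have so far yielded only bounds on it. We show that it is point identified once each participant's earlier vaccine-irrelevant infections are recorded. The main assumptions are that both kinds of pathogen are met through a shared latent contact rate, and that this rate varies between people. Contact and vaccination must also be unrelated to pathogen-specific immunity. Susceptibility, vaccine response, individual waning and immunity from undetected exposures are unrestricted. The contact rate may change over time and depend arbitrarily on the vaccination date. Under further conditions we identify the distribution of individual protection curves. For piecewise-constant contact rates, two linear programs give a finite-sample confidence interval of length $n^{-1/3+o(1)}$, and we prove that the exponent $1/3$ is optimal. A violation of size $\varepsilon$ of the independence assumption costs at most $\varepsilon^{1-o(1)}$.

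## 1 Introduction

### 1.1 Waning or depletion of susceptibles?

Decisions on when to vaccinate and when to boost depend on whether protection wanes. Measured vaccine effectiveness (VE) can fall even if nobody loses protection, because highly susceptible people leave the unvaccinated risk set first (Hernán, 2010; Lipsitch et al., 2019). Its course also depends on whether the vaccine is leaky or all-or-nothing (Smith et al., 1984), and on immunity left by undetected infections. Halloran et al. (1997) called it an open challenge to tell such explanations apart. Kanaan and Farrington (2002) approached it with parametric models.

Janvin and Stensrud (2025) gave the question a precise target. Their *challenge effect* is the VE in a hypothetical trial that isolates participants until a given date and then exposes them. They derived sharp bounds on it under a restriction on the effects of earlier exposure. Perényi et al. (2025) observed that these bounds are often too wide to be conclusive, and proposed a test of a sharp null hypothesis of no waning. Musta and Mooij (2025) showed that the same survival curves can arise with and without waning.

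### 1.2 Negative control infections and related work

Infections that share a route of transmission carry information about contact rates (Farrington et al., 2013; Unkel et al., 2014). Ashby et al. (2025), whose paper is our starting point, used this to identify time-varying VE as an odds ratio of vaccine-preventable to vaccine-irrelevant first infections. Their method requires selection to bias both outcomes equally. This generally fails when people differ in susceptibility to the target pathogen or in vaccine response, since those differences do not affect the negative control. Their causal interpretation further assumes that exposures which cause no illness leave later risk unchanged. They close by asking whether irrelevant infections can tighten the bounds of Janvin and Stensrud. Ashby et al. (2026) later used such infections to gain precision for cumulative efficacy.

Several of our tools have precedents.

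- Gomes et al. (2014) proposed studying protection along a gradient of exposure. Our gradient is latent.
- Variation in observed covariates identifies mixed proportional hazards models (Elbers and Ridder, 1982), and analytic continuation is a standard device in that literature (Heckman and Taber, 1994).
- Our moment identity is in the style of Robbins (1956). Our intervals optimize over all models compatible with the data, as in Ignatiadis and Wager (2022).
- Our rate calculation draws on ideas from stable extrapolation of entire functions (Batenkov et al., 2019) and from two-point lower bounds for mixtures (Polyanskiy and Wu, 2019).

### 1.3 Infection history as a measure of past exposure

The number of irrelevant infections a person has already had is a noisy measure of how much contact they have had. We recover the odds of a vaccine-preventable infection as a function of that latent past contact. We then evaluate this function at zero contact, which is isolation. The last step needs no parametric model, because Poisson arrival of exposures makes the function analytic whatever the immune system does.

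In Section 2 we prove point identification of the challenge effect. In Section 3 we identify the distribution of individual protection curves. In Section 4 we construct confidence intervals and determine the optimal rate. Section 5 discusses limitations, and the Supplement contains all proofs.

## 2 Methods

### 2.1 Notation

Participants are independent and identically distributed, and are followed over calendar time $[0,\bar t]$. Measured covariates are suppressed. Each participant has an unmeasured contact frailty $U(t)\ge 0$, an unmeasured immune type $\xi$ in a standard Borel space, and a vaccination date $V\in[0,\infty]$. Put $V_t=V$ if $V\le t$, and $V_t=\infty$ otherwise. In a *two-arm trial*, $V$ is randomized to $0$ or $\infty$.

Let $\mathcal N$ be the set of dates of irrelevant infections. Let $\mathcal E$ be the unobserved set of dates of exposure to the target pathogen. The corresponding community pressures $h_0>0$ and $h_1\ge0$ are unknown integrable functions, and $\rho=h_1/h_0$ is bounded. We call $X(t)=U(t)h_0(t)$ the *contact path* and assume $E\int X<\infty$.

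A measurable function $y(t,v,e,\xi)\in\{0,1\}$ indicates whether an exposure at $t$ causes illness, given vaccination at $v$ and the set $e$ of earlier exposure dates. All chance elements are included in $\xi$. We require only that $y(t,v,\cdot,\cdot)=y(t,\infty,\cdot,\cdot)$ for $v>t$. The first target illness occurs at
$$T=\min\{t\in\mathcal E:\ y(t,V,\mathcal E\cap[0,t),\xi)=1\},$$
with $T=\infty$ if there is none. We observe $T$, together with vaccination and irrelevant infections up to $\min(T,\bar t)$. Nothing after $T$ is used, so illness may alter later behavior and vaccination. The variables $U$ and $V$ describe what happens while the participant remains free of target illness.

The challenge risk and the challenge effect are
$$r(t,v)=E\,y(t,v,\emptyset,\xi),\qquad \mathrm{VE}^{\rm ch}(t,v)=1-\frac{r(t,v)}{r(t,\infty)}.\tag{1}$$
This is the estimand of Janvin and Stensrud in continuous time, with one natural exposure as the challenge.

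We say there is *no priming* if each person has susceptibility curves $S_v(t)\in[0,1]$ such that, given these curves, exposures cause illness independently with probability $S_v(t)$. The frailty model of Ashby et al. (2025) corresponds to the case in which everyone has the same curves. We assume no priming only where stated.

### 2.2 Motivating example: a vaccine that does not wane

Consider a two-arm trial with constant $h_0$ and $h_1$, and a time-constant, unit exponential $U$. Independently of $U$, half the population is naturally immune. In the other half an exposure causes illness with probability $1$ if unvaccinated and $\vartheta$ if vaccinated. The challenge effect is $1-\vartheta$ at all times.

With $\Lambda=h_1t/(1+h_0t)$, the odds ratio of first infection types at date $t$ is
$$\vartheta\,\frac{1+(1+\Lambda)^2}{1+(1+\vartheta\Lambda)^2}\tag{2}$$
(see Section S1.3). For $\vartheta=1/2$, the implied VE falls from 50% to 23% at $\Lambda=1$ and to zero at $\Lambda=2$. The negative control odds ratio reports waning that does not exist.

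Now condition on $U=u$. In the vaccine arm, the odds that an infection at $t$ is vaccine-preventable become
$$\frac{\rho\vartheta}{1+\exp(\vartheta h_1ut)}.$$
The placebo odds have the same form with $\vartheta=1$. At $u=0$ the ratio of the two is exactly $\vartheta$. Although $U$ is unobserved, the number of earlier irrelevant infections is Poisson with mean $Uh_0t$. We next show that such counts recover the conditional odds in general.

### 2.3 General development

We allow a known run-in period $[0,t_*)$ during which $h_1=0$, such as the months before a seasonal epidemic. Let $W$ be the restriction of $X$ to this period. No run-in is required: if $t_*=0$, then $W$ is trivial.

**Assumption 1 (Shared contacts and negative control).** Given $(U,V,\xi)$, the sets $\mathcal N$ and $\mathcal E$ are independent Poisson processes with intensities $Uh_0$ and $Uh_1$.

**Assumption 2 (Exposure exchangeability).** $\xi$ is independent of $(U,V)$ given $W$.

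For the remaining assumptions, define a finite measure $G$ by
$$\int f\,dG=\int_{t_*}^{\bar t}E\big[X(t)\,f(t,V_t,W,X1_{(t_*,t)})\big]\,dt.$$
Write $z=(t,v,w)$ for the first three coordinates, and $G_z$ for the conditional law of the past contact path given $z$. A nonnegative path $x\in L^1(t_*,t)$ is *reachable at $z$* if, for some such path $x^*$, the support of $G_z$ contains $x+c(x^*-x)$ for infinitely many $c\in[0,1]$.

**Assumption 3 (Overlap).** For almost every $t>t_*$, both $h_1(t)r(t,\infty)$ and $E[X(t)1(V>t)]$ are positive. For $G$-almost every $(t,v)$, the law of $W$ is absolutely continuous with respect to $G(dw\mid t,v)$.

**Assumption 4 (Variation in contact).** The zero path is reachable at $G$-almost every $z$.

Assumption 1 extends the shared frailty model to recurrent irrelevant infections. The joint law of $(U,V)$ is unrestricted. High-contact people may be vaccinated first, and behavior may change after vaccination.

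With $t_*=0$, Assumption 2 says that pathogen-specific immunity is unrelated to contact and vaccination. It plays the role of the exchangeability assumptions of Janvin and Stensrud. With a run-in, immunity may depend arbitrarily on habitual contact. For example, the assumption holds if $U(t)=U_0R(t)$, where $R=1$ during the run-in and $(R,V)$ is independent of $(U_0,\xi)$.

The second part of Assumption 3 is vacuous when $t_*=0$.

Assumption 4 does not require anyone to have little contact. It holds if $U$ is time-constant and uniform on $[1,2]$ in each arm of a trial with $t_*=0$. More generally, it holds if $U(t)=A\,R(t)$ after $t_*$, for any process $R$ and any scalar $A$ having a density given $(R,V,W)$.

To state the result, consider a person vaccinated at $v$, whose immune type is drawn from the law of $\xi$ given $W=w$. Let this person be exposed at Poisson intensity $\rho x$ on $(t_*,t)$, and define
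$$g_{0z}(x)=P(\text{no illness before }t),$$
$$g_{1z}(x)=\rho(t)\,P(\text{no illness before }t,\ \text{and an added exposure at }t\text{ causes illness}).$$
The *latent odds* $O_z(x)=g_{1z}(x)/g_{0z}(x)$ are the odds that an infection at $t$ is vaccine-preventable, given past contact $x$.

**Theorem 1 (The challenge effect is identified).** *Suppose two models satisfy Assumptions 1 and 2 and have the same observed-data law. Define $G$ and reachability in the first model.*

*(a) For $G$-almost every $z$, the two models have the same latent odds $O_z(x)$ at every reachable path $x$.*

*(b) If the first model also satisfies Assumptions 3 and 4, then for $G$-almost every $(t,v)$ both models have the challenge effect*
$$\mathrm{VE}^{\rm ch}(t,v)=1-\frac{E\,O_{(t,v,W)}(0)}{E\,O_{(t,\infty,W)}(0)}.\tag{3}$$

The theorem covers leaky and all-or-nothing vaccines, person-specific waning, and arbitrary immunity from asymptomatic infections. In the frailty model of Ashby et al., $O_z$ is constant in $x$, and (3) reduces to their formula. In general, neither the infection history nor the variation in contact can be dropped.

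**Proposition 1 (Both ingredients are needed).**

*(a) There are two models satisfying Assumptions 1–4 that have different challenge effects but the same joint law of vaccination date, first infection date and first infection type.*

*(b) Consider any two-arm trial with $t_*=0$ in which $X$ has finitely many possible paths, each with $\int_0^{t_0}\rho X>0$ for some fixed $t_0<\bar t$. There are two immune mechanisms satisfying Assumptions 1 and 2 with the same observed-data law and different challenge effects at every $t>t_0$.*

Together these results give an exact criterion in the classical setting of a two-arm trial with $h_1>0$ and a bounded, positive, time-constant frailty independent of arm. The challenge effect is identified for all immune mechanisms with $r(t,\infty)>0$ if and only if the frailty has infinite support.

The irrelevant pathogens may also have frailties of their own, provided two groups of them are recorded.

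**Proposition 2 (Heterogeneous negative controls).** *Let $t_*=0$ and let $U$ be bounded. Replace $\mathcal N$ in Assumption 1 by two observed, conditionally independent Poisson processes with intensities $B_aX(t)$ and $B_b\sigma(t)X(t)$. Here $\sigma$ is an unknown, bounded, positive function. The variables $B_a,B_b\ge0$ are bounded, have mean one and unknown laws, and are independent of each other and of $(U,V,\xi,\mathcal E)$. Then Theorem 1 holds within this class of models.*

## 3 Connection to individual-level waning

The challenge effect is an average. It does not say whether everyone loses protection gradually or some people lose it all at once. Richer variation in contact answers this question too.

**Theorem 2 (Individual protection curves).** *Consider a two-arm trial satisfying Assumptions 1–3, with $t_*=0$ and $U>0$. Suppose every bounded nonnegative path is reachable at $G$-almost every $z$.*

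*(a) In each arm, the survival curve under any specified bounded contact path is identified.*

*(b) Among models with no priming, the law of the random curve $t\mapsto S_v(t)/E\,S_\infty(t)$ is identified for each $v\in\{0,\infty\}$. Curves that agree almost everywhere are regarded as equal.*

The reachability condition holds if the support of $G_z$ contains a sup-norm ball, however small, around one bounded path. One takes $x^*$ to be its center and $c$ close to $1$.

Part (b) distinguishes leaky from all-or-nothing protection, and gradual from abrupt loss. Suppose also that each person's unvaccinated susceptibility is positive and constant in time. Then a person's relative risk $S_0/S_\infty$ rises between two periods exactly when $S_0$ does. The proportion of people whose protection wanes is therefore identified. We make no claim about the joint law of $S_0$ and $S_\infty$.

## 4 Model specification and inference

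Theorem 1 combines Poisson deconvolution with analytic continuation, so one might expect very slow convergence. Smooth Poisson mixing densities, for example, can be estimated only at logarithmic rates (Roueff and Rydén, 2005). The challenge effect turns out to be estimable at a polynomial rate.

Take $t_*=0$ and fix a window $I=(t_0,t_1]$. Consider a cohort $\{V_{t_0}=v\}$ of positive probability, and define
$$\theta_v=\frac{\int_Ih_1(t)\,r(t,v)\,dt}{\int_Ih_0(t)\,dt},\qquad \mathrm{VE}^{\rm ch}_I(v)=1-\frac{\theta_v}{\theta_\infty}.$$
This is the challenge effect when the challenge date is drawn from $I$ with density proportional to $h_1$.

**Condition 1 (Piecewise-constant frailty).** $U$ is constant on each of $d$ known intervals $I_1,\dots,I_d$ that partition $[0,t_1]$. The last interval contains $I$ and a stretch of positive length before it. Nobody is vaccinated during $I$.

Put $H_l=\int_{I_l\cap[0,t_0]}h_0$ and $\omega=\int_Ih_0/H_d$. Let $N_l$ count the irrelevant infections in $I_l\cap[0,t_0]$, and let $X_l=H_l\,U|_{I_l}$ be its conditional mean. Write $\mathbf N$ and $\mathbf X$ for these vectors.

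**Condition 2 (Bounds).** For known $M,K\ge1$, we have $X_l\le M$ for all $l$, $\rho\le K$ and $\omega\le K$.

**Condition 3 (Approximate exchangeability).** For a specified $\varepsilon\ge0$, the law of $\xi$ given $(U,V)$ is almost surely within total variation distance $\varepsilon$ of the marginal law of $\xi$.

**Condition 4 (Variation in contact).** For some $\delta>0$, $\ \omega\,P(V_{t_0}=v,\mathbf X\in dx)\ge\delta\,dx$ on some cube of side $\delta$ in $[\delta,M]^d$.

Condition 3 with $\varepsilon=0$ is Assumption 2, and positive values give a sensitivity analysis. The law of $\mathbf X$ is unknown and need not be smooth.

### 4.1 Inference via linear programming

Set $D=j$ if the participant belongs to the cohort, has $T>t_0$, and has an infection in $I$, the first of which is of type $j$. Type 1 is vaccine-preventable and type 0 is irrelevant. Otherwise set $D=-1$. For a multi-index $k$, write $|k|=\sum_lk_l$ and $k!=\prod_lk_l!$, and put
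$$\mu_j(k)=k!\,P(D=j,\mathbf N=k).$$
Let $\hat\mu_j(k)$ be the empirical version based on $n$ participants. The data thus reduce to a table of infection type by number of earlier irrelevant infections.

Let $L=2K^2+3K$. Call a pair of real arrays $a=(a_i)$, $b=(b_i)$ *admissible* if $b_0=1$ and $|a_i|,|b_i|\le KL^{|i|}/i!$ for all multi-indices $i$. They represent the Taylor coefficients of the numerator and denominator of the latent odds, so $a_0$ represents $\theta_v$. Define the residuals and tolerances
$$R_k(a,b)=\sum_i\{b_i\hat\mu_1(i+k)-a_i\hat\mu_0(i+k)\},$$
$$\tau_k=Ke^{dML^2}\Big\{\frac{2^d(4M)^{|k|}k!}{n\alpha}\Big\}^{1/2}+2K^2M^{|k|}\varepsilon,$$
and let $\Psi(a,b)=\sup_k|R_k(a,b)|/\tau_k$. The confidence interval is
$$\mathcal C_v=\{a_0:\ (a,b)\text{ is admissible and }\Psi(a,b)\le1\}.$$
The estimator $\hat\theta_v$ is the smallest $a_0$ among the admissible minimizers of $\Psi$. Only finitely many cells of the table are occupied, so all of these are finite linear programs.

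**Theorem 3 (Coverage, rate and sensitivity).** *Suppose Assumption 1 and Conditions 1–3 hold.*

*(a) For every $n$, $P(\theta_v\in\mathcal C_v)\ge1-\alpha$.*

*(b) If Condition 4 also holds and $\Delta=n^{-1/3}+\varepsilon\le1/16$, then*
$$\Big(E\big[(\hat\theta_v-\theta_v)^2+\operatorname{length}(\mathcal C_v)^2\big]\Big)^{1/2}\le\Delta\exp\Big\{C\frac{\log(1/\Delta)}{\log\log(1/\Delta)}\Big\},$$
*where $C$ depends only on $(d,M,K,\delta,\alpha)$.*

Suppose the conditions hold for both cohorts and $\theta_\infty\ge\delta$. Then $1-\hat\theta_v/\max(\hat\theta_\infty,\delta)$ estimates $\mathrm{VE}^{\rm ch}_I(v)$ at the same rate, because the ratio is a Lipschitz function on the relevant range. Taking ratios over $\mathcal C_v$ and $\mathcal C_\infty\cap[\delta,K]$ gives an interval of level $1-2\alpha$ whose length obeys the same bound.

Coverage does not depend on point identification, since part (a) does not use Condition 4. The exponent in part (b) does not depend on the number of periods $d$. The extrapolation is also stable: a violation of exchangeability of size $\varepsilon$ contributes at most $\varepsilon^{1-o(1)}$.

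### 4.2 Optimality of the exponent

**Theorem 4 (Lower bound).** *Fix positive $h_0,h_1$ and a partition as in Condition 1. Consider a two-arm trial ending at $t_1$, in which $\mathbf X$ is independent of arm and uniform on a closed cube in $(0,\infty)^d$. There is a constant $C$ with the following property. For every $n\ge16$, there are two immune mechanisms with no priming, both satisfying Assumptions 1 and 2, whose values of $\mathrm{VE}^{\rm ch}_I(0)$ differ by at least*
$$n^{-1/3}\exp\{-C\log n/\log\log n\},$$
*while the laws of all the observed data on $n$ participants are within total variation distance $0.3$.*

Hence every estimator errs by at least half this gap with probability at least $0.35$ under one of the two mechanisms. These trials satisfy Conditions 1–4 with $\varepsilon=0$ and constants free of $n$. Over any such class that contains them, the minimax rate is therefore $n^{-1/3+o(1)}$. Knowing $h_0$, $h_1$ and the frailty distribution would not improve the exponent. Nor would using exact infection dates or ruling out priming.

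## 5 Discussion

Ashby et al. (2025) asked whether irrelevant infections can tighten the bounds on the challenge effect. Under a shared contact model with enough variation in contact, they reduce the identified set to a point. The implication for study design is to continue multiplex testing after a participant's first irrelevant infection, and to link the episodes.

Our assumptions are not nested with those of Janvin and Stensrud, or with the general bias equivalence assumption of Ashby et al. We remove their restrictions on immunity and rely on the Poisson structure of contacts. That structure fails if an irrelevant infection itself changes later behavior or susceptibility, for example through viral interference. Condition 3 does not cover such failures.

Theorem 3 treats piecewise-constant frailties, without a latent run-in and without the extension in Proposition 2. Its constants are conservative, and $K$ must come from subject-matter knowledge. We have determined the exponent of the rate but not the subpolynomial factor. We report no simulations or data analysis, and precision will be poor when repeat irrelevant infections are rare. Sharper calibration of the intervals is the natural next step toward application.

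---

# Supplement

## S1 Identification results

We use three standard facts about a Poisson process $\Pi$ with integrable intensity $\lambda$ (Last and Penrose, 2017, Chapters 3–4). For bounded measurable $\varphi$,
$$E\varphi(\Pi)=e^{-\int\lambda}\sum_{k\ge0}\frac1{k!}\int\varphi(\{s_1,\dots,s_k\})\prod_{i=1}^k\lambda(s_i)\,ds.\tag{S1}$$
For measurable $0\le\ell\le1$, we have $E\prod_{s\in\Pi}\{1-\ell(s)\}=\exp(-\int\ell\lambda)$. Finally, the Mecke equation states that for nonnegative measurable $\varphi$,
$$E\sum_{t\in\Pi}\varphi(t,\Pi\setminus\{t\})=\int E\varphi(t,\Pi)\,\lambda(t)\,dt.$$

### S1.1 Analyticity of the latent odds

**Lemma S1.** *Fix $z=(t,v,w)$ and $j\in\{0,1\}$. The function $g_{jz}$ is continuous in the $L^1$ norm. For any paths $x,x^*$, the map $c\mapsto g_{jz}\{x+c(x^*-x)\}$ extends to an entire function. Moreover $g_{0z}>0$, and*
$$g_{0z}(0)=1,\qquad g_{1z}(0)=\rho(t)\,E[y(t,v,\emptyset,\xi)\mid W=w].$$

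*Proof.* Each $g_{jz}(x)$ has the form (S1) with $\lambda=\rho x$. Here $\varphi$ is a bounded function, free of $x$, obtained by averaging over $\xi$. The $k$th term of the series is a continuous homogeneous polynomial on complex $L^1$, bounded by $\|\varphi\|_\infty\|\rho x\|_1^k/k!$. The series therefore converges uniformly on bounded sets, which gives continuity and the entire extension. A person with no exposure has no illness, so $g_{0z}(x)\ge\exp(-\int\rho x)>0$. At $x=0$ only the term $k=0$ remains. ∎

### S1.2 Proof of Theorem 1

*Step 1: observed episodes.* Take a bounded measurable $f\ge0$ and a measurable $\ell:[0,\bar t]\to[0,1]$. Put
$$\Phi(t)=f(t,V_t)\prod_{s\in\mathcal N,\ s<t}\{1-\ell(s)\}.$$
The quantities
$$Q_1=E[\Phi(T);\,T\le\bar t],\qquad Q_0=E\sum_{t\in\mathcal N,\ t_*<t<T}\Phi(t)$$
depend only on the observed-data law.

Condition on $(U,V,\xi)$. Apply the Mecke equation to $\mathcal E$ for $Q_1$, and to $\mathcal N$ for $Q_0$. The two processes are conditionally independent, so the product in $\Phi(t)$ contributes the factor $\exp(-\int_0^t\ell X)$. The illness events up to $t$ depend on $V$ only through $V_t$. Averaging over $\xi$ by Assumption 2 gives
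$$Q_j=\int f(t,v)\exp\Big\{-\int\ell\,(w+x)\Big\}\,g_{jz}(x)\,dG(z,x),\qquad j=0,1,\tag{S2}$$
where $w$ and $x$ are extended by zero.

*Step 2: deconvolution.* Let $\ell$ range over step functions on a finite partition into intervals. Then (S2) gives the Laplace transform, on a cube, of the vector of integrals of $w+x$ over those intervals, under the finite measure $f g_jG$. This determines the law of that vector.

Integrals over intervals generate the Borel $\sigma$-field of $L^1$. Also, $w+x$ determines $(w,x)$, because their supports are disjoint. Since $f$ is arbitrary, the measures $g_0G$ and $g_1G$ are identified. Irrelevant infections during the run-in are observed for everyone, so the same argument identifies the law of $W$.

*Step 3: continuation.* Mark the second model with primes. By Step 2, $g_jG=g_j'G'$ for $j=0,1$. Since $g_0$ and $g_0'$ are positive, $G$ and $G'$ are equivalent, and $g_1/g_0=g_1'/g_0'$ almost everywhere. Thus, for $G$-almost every $z$, the function
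$$q_z=g_{1z}g'_{0z}-g'_{1z}g_{0z}$$
vanishes $G_z$-almost everywhere. By continuity it vanishes on the support of $G_z$.

If $x$ is reachable, the entire function $c\mapsto q_z\{x+c(x^*-x)\}$ has infinitely many zeros in $[0,1]$. It is therefore identically zero. Taking $c=0$ gives $O_z(x)=O'_z(x)$, which proves (a).

*Step 4: the causal contrast.* By Assumption 4, $O_z(0)=O'_z(0)$ for $G$-almost every $z$. By Assumption 3, for $G$-almost every $(t,v)$ we may integrate this equality over the common law of $W$. Lemma S1 then gives
$$\rho(t)r(t,v)=E\,O_{(t,v,W)}(0)=\rho'(t)r'(t,v).$$
By Assumption 3, this holds with $v=\infty$ for Lebesgue-almost every $t>t_*$, and the common value is then positive. The $t$-marginal of $G$ is absolutely continuous, so dividing proves (b). ∎

### S1.3 Proof of Proposition 1

(a) In the vaccine arm of Section 2.2, the densities of a first infection of type 1 and of type 0 are
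$$\frac{\vartheta h_1/2}{(1+h_0t+\vartheta h_1t)^2}\qquad\text{and}\qquad\frac{h_0/2}{(1+h_0t)^2}+\frac{h_0/2}{(1+h_0t+\vartheta h_1t)^2}.$$
Their ratio is $o_0(t)=\rho\vartheta/\{1+(1+\vartheta\Lambda)^2\}$. Setting $\vartheta=1$ gives the placebo odds $o_\infty(t)$, and (2) follows.

Take $\vartheta=1/2$, and write the probability of no infection by $t$ in arm $v$ as $1/\{1+\gamma_v(t)\}$. Define a second model with no priming by
$$S_v(t)=\frac{o_v(t)}{\rho},\qquad X(t)=\frac{A\,\dot\gamma_V(t)}{1+o_V(t)},$$
where $A$ is unit exponential and independent of $V$, and the dot denotes a derivative. Given $A$, the all-cause hazard is $A\dot\gamma_v$ and the odds of type 1 are $o_v$. The first infection therefore has the same law in both models.

Both models satisfy Assumptions 1–4. Their challenge effects are $1/2$ and $1-o_0(t)/o_\infty(t)$, which differ for $t>0$.

(b) We use a family of mechanisms with no priming, which reappears in Section S3. Let $S_\infty\equiv1$ and let $\zeta$ be uniform on $[0,1/2]$. Up to $t_0$, set $S_0(t)=\zeta$. After $t_0$, the susceptibility $S_0$ is constant. It equals $1$ with probability $1/2+\phi(\zeta)$ and equals $1/2$ otherwise, where $|\phi|\le1/2$. For $t>t_0$,
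$$r(t,0)=\tfrac34+\tfrac12E\phi(\zeta).\tag{S3}$$

Given $X$, the law of $T$ depends on $\phi$ only through $E[\phi(\zeta)e^{-\lambda\zeta}]$, where $\lambda=\int_0^{t_0}\rho X>0$. Only finitely many values of $\lambda$ occur, and the constant function $1$ is not in the span of the corresponding exponentials. Project $1$ onto this span in $L^2[0,1/2]$, and let $\phi$ be a small positive multiple of the residual. This $\phi$ gives the same observed-data law as $\phi=0$, but $E\phi(\zeta)>0$. ∎

### S1.4 Proof of Proposition 2

The expected numbers of type-$b$ and type-$a$ infections occurring in $dt$ before $T$ have ratio $\sigma(t)$. So $\sigma$ is identified wherever infections occur.

Let $N_a$ count the type-$a$ infections before $\min(T,\bar t)$. Let $N_b$ be the sum of $1/\sigma$ over the type-$b$ infections in the same period, and let $J$ be the integral of $X$ over that period. With $\nu_k=EB_a^k$,
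$$E[N_a(N_a-1)\cdots(N_a-k+1)]=\nu_k\,EJ^k,$$
$$E[N_a(N_a-1)\cdots(N_a-k+2)\,N_b]=\nu_{k-1}\,EJ^k.$$
Unless $X=0$ almost surely, in which case there is nothing to prove, these equations identify every $\nu_k$ recursively.

In Step 1 of Section S1.2, replace the product in $\Phi(t)$ by
$$\sum_{e}\frac{(-1)^{|e|}}{\nu_{|e|}}\prod_{s\in e}\ell(s),$$
where $e$ ranges over subsets of the type-$a$ infection dates before $t$. Given $(U,V,\xi,\mathcal E)$, this sum has mean $\exp(-\int_0^t\ell X)$. Its absolute value has conditional mean at most $\exp(\int X)$, which is bounded.

Define $Q_0$ by summing over type-$b$ infections with weights $1/\sigma$. Then (S2) holds unchanged, and Steps 2–4 apply. ∎

### S1.5 Proof of Theorem 2

Fix an arm $v$ and a bounded path $x$. Let $\Sigma_v(t;x)=g_{0,(t,v)}(x1_{(0,t)})$ be the survival curve under $x$. The Mecke equation gives
$$1-\Sigma_v(t;x)=\int_0^tx(s)\,g_{1,(s,v)}(x1_{(0,s)})\,ds,$$
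and hence
$$\Sigma_v(t;x)=\exp\Big\{-\int_0^tx(s)\,O_{(s,v)}(x1_{(0,s)})\,ds\Big\}.$$
Since $U>0$, the measure $G(ds,\{v\})$ is equivalent to Lebesgue measure. Theorem 1(a) identifies the integrand for almost every $s$, which proves (a).

With no priming, $\Sigma_v(\bar t;x)=E\exp(-\int x\rho S_v)$. As in Step 2 of Section S1.2, this Laplace functional determines the law of $\rho S_v$ in $L^1$. In particular it determines $\rho\,ES_\infty$, which is positive almost everywhere by Assumption 3. Dividing proves (b). ∎

## S2 Proof of Theorem 3

Throughout this section, $C$ denotes a constant that depends only on $(d,M,K,\delta,\alpha)$ and may change from line to line.

### S2.1 A moment representation

Identify $x\in[0,M]^d$ with the contact path it defines, and put $\Gamma(t)=\int_{t_0}^th_0/H_d$. Using the marginal law of $\xi$ in $g_j$, define
$$\bar g_j(x)=\frac{\int_Ih_0(t)\,e^{-x_d\Gamma(t)}\,g_{j,(t,v)}(x)\,dt}{\int_Ih_0(t)\,dt}.$$
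Then $\bar g_0(0)=1$ and $\bar g_1(0)=\theta_v$. Also $0\le\bar g_0\le1$ and $0\le\bar g_1\le K$.

Define $\tilde g_j(x)$ in the same way, using the law of $\xi$ given $\mathbf X=x$ and $V_{t_0}=v$. By Condition 3,
$$|\tilde g_0-\bar g_0|\le\varepsilon,\qquad|\tilde g_1-\bar g_1|\le K\varepsilon.\tag{S4}$$

The Mecke equation gives $P(D=j\mid\mathbf X=x,V_{t_0}=v)=\omega x_d\,\tilde g_j(x)$. Under the same conditioning, $\mathbf N$ is independent of $D$ and has independent Poisson coordinates with means $x_l$. Therefore
$$\mu_j(k)=\int x^k\,\tilde g_j(x)\,F(dx),\qquad F(dx)=\omega\,x_d\,e^{-\sum_lx_l}\,P(V_{t_0}=v,\mathbf X\in dx).\tag{S5}$$
The total mass of $F$ is at most $K$.

**Lemma S2.** *The Taylor coefficients $a^\circ$ of $\bar g_1$ and $b^\circ$ of $\bar g_0$ form an admissible pair.*

*Proof.* Fix $t\in I$. The number of exposures in $I_l\cap[0,t)$ is Poisson with mean $\lambda_lx_l$, where $\lambda_l\le K(1+K)$. Given these numbers, the law of the exposure dates is free of $x$. Hence
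$$g_{j,(t,v)}(x)=e^{-\sum_l\lambda_lx_l}\sum_kc_k\prod_l\frac{(\lambda_lx_l)^{k_l}}{k_l!},\qquad0\le c_k\le K.$$
Multiply by $e^{-x_d\Gamma(t)}$, where $\Gamma(t)\le K$. The Taylor coefficients of the product are dominated in absolute value by those of $K\exp(L\sum_lx_l)$. Averaging over $t$ preserves this bound. ∎

For an admissible pair, write $a(x)$ and $b(x)$ for the associated power series. Let $\bar R_k$ be $R_k$ with $\mu_j$ in place of $\hat\mu_j$. By (S5),
$$\bar R_k(a,b)=\int x^k\,(b\,\tilde g_1-a\,\tilde g_0)\,dF.\tag{S6}$$

### S2.2 Coverage

By (S4) and (S6), $|\bar R_k(a^\circ,b^\circ)|\le2K^2M^{|k|}\varepsilon$. This is the second term of $\tau_k$.

The statistic $R_k(a^\circ,b^\circ)$ is a sample mean to which each participant contributes at most one term. We have $P(\mathbf N=l)\le M^{|l|}/l!$ and $(i+k)!\le2^{|i|+|k|}\,i!\,k!$. Thus
$$n\operatorname{Var}R_k(a^\circ,b^\circ)\le\sum_i\frac{K^2L^{2|i|}}{(i!)^2}\,(i+k)!\,M^{|i|+|k|}\le K^2e^{2dML^2}(2M)^{|k|}k!.$$
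By Chebyshev's inequality, $P\{|R_k(a^\circ,b^\circ)|>\tau_k\}\le\alpha\,2^{-d-|k|}$. These bounds sum to $\alpha$ over $k$. Since $a_0^\circ=\theta_v$, part (a) follows. ∎

### S2.3 Stability of the extrapolation

**Lemma S3.** *Suppose Condition 4 holds, and let $q(x)=\sum_iq_ix^i$ with $|q_i|\le2K^2(2L)^{|i|}/i!$. For every integer $m\ge1$,*
$$|q(0)|\le C^m\Big\{\max_{|k|\le m}\Big|\int x^kq\,dF\Big|+\frac1{m!}\Big\}.$$

*Proof.* Write $\|\cdot\|$ for the $L^2(F)$ norm. Every polynomial $p$ of total degree at most $m$ satisfies
$$\sum_i|p_i|\le C^m\|p\|.\tag{S7}$$
To see this, expand $p$ in the orthonormal product Legendre basis of the cube in Condition 4. On that cube $F\ge\delta^2e^{-dM}dx$, so each of the at most $(m+1)^d$ expansion coefficients is bounded by $C\|p\|$. The monomial coefficients of each basis polynomial have absolute sum at most $C^m$.

Let $p$ be the Taylor polynomial of $q$ of degree $m$, and let $e$ be the maximum in the statement. On $[0,M]^d$,
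$$|q-p|\le2K^2\sum_{j>m}\frac{(2LdM)^j}{j!}\le\frac{C^m}{m!}.$$
By (S7) and the Cauchy–Schwarz inequality,
$$\|p\|^2=\int pq\,dF-\int p\,(q-p)\,dF\le C^m\|p\|\,(e+1/m!).$$
So $\|p\|\le C^m(e+1/m!)$. Since $q(0)=p(0)$, a second use of (S7) completes the proof. ∎

### S2.4 Rate

Put
$$Z=n\sum_{j=0}^1\sum_l\frac{\{\hat\mu_j(l)-\mu_j(l)\}^2}{(2M)^{|l|}\,l!}.$$
Then $EZ\le\sum_l2^{-|l|}=2^d$. By the Cauchy–Schwarz inequality, simultaneously for all $k$ and all admissible pairs,
$$|R_k-\bar R_k|^2\le\frac Zn\,2K^2e^{4dML^2}(4M)^{|k|}k!\le CZ\tau_k^2.$$
In particular, $\Psi(a^\circ,b^\circ)\le1+C\sqrt Z$.

Let $(a,b)$ be an admissible pair that either satisfies $\Psi\le1$ or minimizes $\Psi$. The last two bounds give $|\bar R_k(a,b)|\le C(1+\sqrt Z)\tau_k$ for all $k$.

Set $q=b\,\bar g_1-a\,\bar g_0$. Its coefficients satisfy the bound in Lemma S3, and $q(0)=\theta_v-a_0$. By (S4) and (S6), $\int x^kq\,dF$ differs from $\bar R_k(a,b)$ by at most $CM^{|k|}\varepsilon$. Since $k!\le m!$ when $|k|\le m$, Lemma S3 yields
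$$|a_0-\theta_v|\le(1+\sqrt Z)\,C^m\Big\{\sqrt{m!/n}+\varepsilon+\frac1{m!}\Big\}.$$

Choose the least $m$ with $m!\ge1/\Delta$. Then $m!\le m/\Delta$ and $1/n\le\Delta^3$, so the term in braces is at most $(\sqrt m+2)\Delta$. By Stirling's formula, $m\le C\log(1/\Delta)/\log\log(1/\Delta)$.

The resulting bound applies to $\hat\theta_v$ and to every point of $\mathcal C_v$. Squaring and taking expectations proves part (b). ∎

## S3 Proof of Theorem 4

Here constants depend only on the fixed trial design. Let $X_d$ be uniform on $[x_-,x_+]$, where $x_->0$, and put $\lambda=\int_{I_d\cap[0,t_0]}h_1/H_d>0$.

We use the mechanisms of Section S1.3(b), except that $S_0=0$ on $I_1,\dots,I_{d-1}$. We compare $\phi=0$ with a perturbation $\phi$ whose transform
$$\psi(x)=E[\phi(\zeta)e^{-\lambda\zeta x}]$$
is nearly orthogonal to polynomials of low degree. By (S3), the two challenge effects differ by $|\psi(0)|/2$.

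*Step 1: the perturbation.* Let $m$ be the least integer with $m!\ge n^{1/3}$. Let $P(x)=\sum_ip_ix^i$ be the Legendre polynomial of degree $m$ on $[x_-,x_+]$, scaled to have maximum modulus one there. Then $\sum_i|p_i|\le C^m$. Also $|P(0)|\ge1$, because $0$ lies outside the interval.

Put $\eta=C_0^{-m}/m!$, where $C_0$ is chosen below. The other constants in this proof do not depend on $C_0$. Let $\phi$ be the polynomial of degree at most $2m$ with moments
$$E[\phi(\zeta)\zeta^i]=\eta\,p_i\,i!\,(-\lambda)^{-i},\qquad0\le i\le2m,$$
where $p_i=0$ for $i>m$.

These moments are at most $\eta C^mm!$ in absolute value. Expanding $\phi$ in orthonormal Legendre polynomials on $[0,1/2]$ therefore gives $\|\phi\|_\infty\le\eta C^mm!$. This is at most $1/2$ when $C_0$ is large, so the mechanism is valid.

By construction, $\psi$ and $\eta P$ have the same Taylor coefficients through degree $2m$. Hence $|\psi(0)|\ge\eta$, and on $[x_-,x_+]$,
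$$|\psi-\eta P|\le\|\phi\|_\infty\sum_{i>2m}\frac{(\lambda x_+)^i}{i!}\le\frac{\eta\,C^m\,m!}{(2m)!}\le\frac{\eta\,C^m}{m!}.\tag{S8}$$

*Step 2: reduction of the data.* Reveal all irrelevant infections up to $t_1$, including those after $T$. This can only increase the total variation distance.

The placebo arm has the same law under both mechanisms. In the vaccine arm, irrelevant infections outside $I_d$ have a common law and are independent of the remaining data. Given their number, the dates of irrelevant infections in $I_d$ also carry no information. It therefore suffices to consider $T$ and the count $N^*$ on $I_d$. Given $X_d=x$, these are independent, and $N^*$ is Poisson with mean $\kappa x$, where $\kappa=1+\omega$.

The two laws agree on $\{T\le t_0\}$. Reparametrize the window by $s=\int_{t_0}^th_1/H_d\in(0,s_1]$, and treat $\{T>t_1\}$ as one extra atom. Given $X_d=x$, the perturbation changes the density of $T$ at $s$, and the mass of the atom, by
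$$\psi(x)\,x\big(e^{-sx}-\tfrac12e^{-sx/2}\big)\qquad\text{and}\qquad\psi(x)\big(e^{-s_1x}-e^{-s_1x/2}\big),\tag{S9}$$
respectively.

When $\phi=0$, this density and mass are bounded below uniformly in $s$ and in $x\in[x_-,x_+]$. So the unperturbed joint density at $N^*=k$ is at least $C^{-(k+1)}/k!$.

*Step 3: the divergence.* Let $0\le c\le\kappa+s_1$ and $k'\in\{k,k+1\}$, and write $(m-k)_+=\max(m-k,0)$. We claim that
$$\big|E[\psi(X_d)\,X_d^{k'}e^{-cX_d}]\big|\le\frac{\eta\,C^{m+k}}{(m-k)_+!}.\tag{S10}$$
By (S8), it suffices to prove this with $\eta P$ in place of $\psi$. If $k'\ge m$, use $|P|\le1$. If $k'<m$, orthogonality lets us subtract from $e^{-cx}$ its Taylor polynomial of degree $m-k'-1$. The remainder is at most $(cx_+)^{m-k'}/(m-k')!$. Replacing $k'$ by $k$ in the factorial costs a factor of at most $m$, which is absorbed into $C^m$.

By (S9) and (S10), the two joint densities at $N^*=k$ differ by at most $\eta\,C^{m+k}/\{k!\,(m-k)_+!\}$. The chi-squared divergence for one participant therefore satisfies
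$$\chi^2\le\eta^2\sum_{k\ge0}\frac{C^{m+k}}{k!\,\{(m-k)_+!\}^2}\le\frac{\eta^2C_1^m}{m!}$$
for some constant $C_1$. The last step uses $k!\,(m-k)!\ge2^{-m}m!$ for $k\le m$, and $\sum_{k>m}C^k/k!\le e^CC^m/m!$.

For $C_0$ large, it follows that $\chi^2\le1/\{4(m!)^3\}\le1/(4n)$. The total variation distance between the laws for $n$ participants is then at most
$$\tfrac12\{(1+\chi^2)^n-1\}^{1/2}\le\tfrac12(e^{1/4}-1)^{1/2}<0.3.$$

Finally, $m!\le mn^{1/3}$ and $m\le C\log n/\log\log n$. The challenge effects therefore differ by at least
$$\frac\eta2\ge\frac{C_0^{-m}}{2m\,n^{1/3}}\ge n^{-1/3}\exp\{-C'\log n/\log\log n\},$$
where $C'$ depends only on the design. ∎
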